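\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\hALC}{\ensuremath{\textit{horn}\mathcal{ALC}}}
\newcommand{\hGF}{\ensuremath{\textit{horn}\mathrm{GF}}}
\newcommand{\hALCp}{\ensuremath{\textit{horn}\mathcal{ALC}^{+}}}
\newcommand{\hGFp}{\ensuremath{\textit{horn}\mathrm{GF}^{+}}}
\newcommand{\swALC}{\ensuremath{\textit{sw}\mathcal{ALC}}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Dmf}{\mathfrak{D}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\ybf}{\boldsymbol{y}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\Gen}{\mathrm{Gen}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
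\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Preservation Theorems for Direct Products and Horn Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn formulas were meant to describe the first-order properties preserved under direct products, and Horn modal logic was meant to describe the Horn part of modal logic or, equivalently, of the description logic \ALC. Both are known to be incomplete for these purposes. We show that a small extension of Horn's grammar, by switches that turn designated conjunctions into disjunctions, captures preservation under direct products exactly. The theorem holds over all structures, over finite structures, and over every class closed under binary products. It preserves quantifier rank and the number of variables, and it holds within \ALC{} and the guarded fragment GF. We then solve the problem, posed by Jung, Papacchini, Wolter, and Zakharyaschev, of finding a syntax for the intersections of \ALC{} and GF with first-order Horn logic: it suffices to relax the scoping of guarded quantifiers. This characterization remains true in the finite for \ALC-concepts and fails there for GF. Finally, we prove that no ordinary grammar of \ALC-concepts, with any definable constructors of bounded arity, captures either the Horn concepts or the concepts preserved under products.
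\end{abstract}

\section{Introduction}

Horn description logics (DLs) are the fragments of expressive DLs in which the use of disjunction is restricted so that query answering becomes tractable in the size of the data~\cite{HMS05}. The basic one, \hALC, first appeared in modal logic, as a candidate for the intersection of that logic with the Horn fragment of first-order logic (Horn FO)~\cite{Sturm00}. Much of the good behavior of Horn languages comes from the fact that their classes of models are closed under direct products. Two questions about this connection are basic:

\smallskip\noindent
\emph{Products}: which formulas of FO, or of a fragment such as \ALC{} or the guarded fragment GF, are preserved under direct products?

\smallskip\noindent
\emph{Intersection}: which \ALC-concepts, \ALC-TBoxes, and GF-formulas are equivalent to Horn formulas?

\smallskip
The first question goes back to Horn~\cite{Horn51}, who proved that Horn sentences are preserved under direct products. Chang and Morel~\cite{CM58} refuted the converse, and Keisler~\cite{Keisler65} and Galvin~\cite{Galvin70} showed that Horn sentences correspond to \emph{reduced} products instead. For direct products there is a recursive characterization due to Weinstein~\cite{Weinstein65}, which is regarded as complicated (see, for example,~\cite{JPWZ19}). To our knowledge, no short inductive definition comparable to those of the universal, positive, or Horn formulas has been available.

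The second question was studied by Jung, Papacchini, Wolter, and Zakharyaschev~\cite{JPWZ19}. They introduced model comparison games for \hALC{} and for its guarded counterpart \hGF, and used them to show that neither language exhausts the respective intersection. Adding a further constructor $\nabla$ to \hALC{} gave a larger language that was still incomplete. They left open whether the two intersections have a `neat' syntactic definition. In this paper, we answer both questions.

Our first and main contribution is a \emph{preservation theorem for direct products}. It starts from an observation: a disjunction is true in a product if one factor satisfies one of the disjuncts and every other factor satisfies all of them. We therefore add to Horn's grammar the connectives $\vee_c$ and $\bot_c$, indexed by a \emph{switch} $c$. They mean $\vee$ and $\bot$ when $c$ is on, and $\wedge$ and $\top$ when $c$ is off. The intention is that each switch is on in at most one factor. A single rule eliminates a switch: from $\Phi$ and $\Psi$, form
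$$
\Phi[c\text{ off}]\wedge\big(\Phi[c\text{ on}]\vee\Psi\big).
$$
We prove that an FO-formula is preserved under direct products iff it is equivalent to a formula built in this way (Theorem~\ref{thm:product}). The proof is a finite construction that uses only the atoms and quantifiers of the given formula, nested as they are in that formula. So the same theorem holds for each quantifier rank, for each number of variables, for GF, and for \ALC-concepts and TBoxes. It also holds over finite structures, where most classical preservation theorems fail, and over any other class closed under binary products, such as the class of finite groups.

Our second contribution is a \emph{syntax for the two intersections} (Theorem~\ref{thm:horn}). An \ALC-concept is equivalent to a Horn formula iff it is equivalent to one whose quantifiers have the form $\exists y\,(R(z,y)\wedge\cdots)$ or $\forall y\,(R(z,y)\to\cdots)$ and whose other atoms are unary. The only difference from \hALC{} is that a subformula may refer to any variable introduced earlier. Such references can be eliminated, so the language stays within \ALC. For GF, it suffices to weaken the side condition of \hGF: a guard has to cover only the variables that share an atom with a quantified variable. Over finite structures, this characterization survives for \ALC-concepts but not for GF (Theorem~\ref{thm:finite}).

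Both solutions use a form of binding that is absent from the usual DL syntax. Our third contribution shows that some such departure is unavoidable. No grammar in the style of \hALC, whatever definable constructors of bounded arity it uses, generates all Horn concepts and only concepts preserved under products (Theorem~\ref{thm:grammar}). In particular, adding finitely many further constructors like $\nabla$ cannot complete \hALC.

\smallskip
{\bf Related Work}. Horn's condition is necessary for preservation under direct products in special cases, including universal sentences~\cite{CK90}, existential sentences~\cite{Lyndon59}, and the language of equality~\cite{Appel59}. Products also occur in the characterization of $\mathcal{EL}$ in~\cite{LPW11}. The closest predecessor of Theorem~\ref{thm:product} is Weinstein's thesis~\cite{Weinstein65}, which we know only through secondary accounts. The existence of \emph{some} recursive syntax for direct products is his result. What we add is the switch grammar, together with its completeness within fragments and relative to classes of structures. The finite monoid of types used in our proof is classical; it underlies the work of Feferman and Vaught~\cite{FV59} and the autonomous systems of Galvin~\cite{Galvin70}; see also~\cite[Section~6.3]{CK90}.

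The proof of Theorem~\ref{thm:horn} adapts Keisler's back-and-forth argument~\cite{Keisler65}, and it relates sets to single points as the games of~\cite{JPWZ19} do. It avoids the continuum hypothesis by using Boolean powers, whose connection with Horn formulas is well known~\cite{Mansfield72,Burris75,Nelson84}. Modal formulas that speak about several points occur in~\cite{Otto99}, and the idea of restricting a formula through its atoms rather than its scopes occurs in~\cite{AW12}. The covering lemma behind Theorem~\ref{thm:grammar} was suggested by the infinite chains in Post's lattice~\cite{Post41}. For preservation theorems that hold in the finite, see~\cite{Rosen97,Rossman08,Otto12} and the recent study~\cite{BCY26}.

\section{Preliminaries}

Vocabularies may contain relation and function symbols, and equalities count as atoms. For GF the vocabulary is relational, and for \ALC{} it consists of unary predicates (\emph{concept names}) and binary predicates (\emph{role names}). Domains and index sets of products are non-empty. A \emph{pointed structure} $\pa$ is a structure together with an assignment of values to all variables. Products of pointed structures are formed coordinatewise. A formula is \emph{preserved} under an operation on pointed structures if it holds in the result whenever it holds in all arguments.

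With $\alpha$ ranging over atoms, the \emph{Horn formulas} are given, up to equivalence, by
$$
\eta ::= \top\mid\bot\mid\alpha\mid\alpha\to\eta\mid\eta\wedge\eta'\mid\exists x\,\eta\mid\forall x\,\eta .
$$
\ALC-\emph{concepts} are built from concept names by the Boolean connectives, $\exists R.C$, and $\forall R.C$. We identify a concept with its standard translation $C(x)$, in which $\exists R.C$ becomes $\exists y\,(R(x,y)\wedge C(y))$ and $\forall R.C$ becomes $\forall y\,(R(x,y)\to C(y))$. A \emph{TBox} is a finite set of inclusions $C\sqsubseteq D$, read as $\forall x\,(C(x)\to D(x))$. Every TBox is equivalent to a single inclusion $\top\sqsubseteq C$. The formulas of GF are built from atoms by the Boolean connectives and the quantifiers $\exists\ybf\,(\gamma\wedge\varphi)$ and $\forall\ybf\,(\gamma\to\varphi)$, where the \emph{guard} $\gamma$ is an atom containing $\ybf$ and all free variables of $\varphi$~\cite{ANB98}.

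To treat all these languages at once, we record the atoms and quantifiers that a formula is allowed to use.

\begin{definition}[\bf skeleton]
A \emph{skeleton} $S$ is a finite rooted tree with the following data. Each node $v$ has a finite set $\var(v)$ of variables and a finite set $\At(v)$ of atoms over $\var(v)$. Each node $w$ with parent $v$ has a tuple $\ybf_w$ of variables from $\var(w)$ and a guard $\gamma_w$, which is $\top$ or an atom over $\var(w)$. We require $\var(w)\subseteq\var(v)\cup\ybf_w$ and write
$$
\exists_w\varphi=\exists\ybf_w(\gamma_w\wedge\varphi),\qquad
\forall_w\varphi=\forall\ybf_w(\gamma_w\to\varphi),
$$
omitting the guard if it is $\top$. The \emph{$v$-formulas} are the Boolean combinations of atoms in $\At(v)$ and of formulas $\exists_w\varphi$ and $\forall_w\varphi$, where $w$ is a child of $v$ and $\varphi$ is a $w$-formula. An \emph{$S$-formula} is a $v$-formula for the root $v$.
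\end{definition}

Every formula $\varphi$ is an $S_\varphi$-formula, where $S_\varphi$ is read off its syntax tree. There is a root for $\varphi$ and a node for each quantifier occurrence, a guarded quantifier counting as one occurrence. If $\varphi$ is a sentence, has quantifier rank at most $q$, uses at most $k$ variables, is in GF, or is an \ALC-concept of depth at most $\ell$, then the same is true of all $S_\varphi$-formulas.

Fix a skeleton. Two pointed structures have the same \emph{$v$-type} if they satisfy the same $v$-formulas. Only the values of $\var(v)$ matter for this. Let $T_v$ be the set of $v$-types. For a child $w$ of $v$, a \emph{$w$-successor} of $\pa$ is a pointed structure that satisfies $\gamma_w$ and differs from $\pa$ at most in the values of $\ybf_w$. By induction from the leaves, $T_v$ is finite, each type is defined by a $v$-formula, and the type $t$ of $\pa$ determines and is determined by
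\begin{itemize}
\item[--] the set $\at(t)$ of atoms from $\At(v)$ true in $\pa$, and
\item[--] for each child $w$ of $v$, the set $\suc_w(t)\subseteq T_w$ of types of the $w$-successors of $\pa$.
\end{itemize}
The next lemma is a version of classical facts~\cite{FV59,Galvin70}.

\begin{lemma}\label{lem:types}
$(i)$ The direct product induces a commutative monoid structure on $T_v$, with $\at(st)=\at(s)\cap\at(t)$ and
$$
\suc_w(st)=\{s't'\mid s'\in\suc_w(s),\ t'\in\suc_w(t)\}.
$$
$(ii)$ There is $N\ge1$ with $t^{N+1}=t^N$ for all $v$ and $t\in T_v$.
\end{lemma}
\begin{proof}
An atom holds in $\pa\times\pb$ iff it holds in both factors. Hence the $w$-successors of $\pa\times\pb$ are exactly the products of a $w$-successor of $\pa$ and one of $\pb$. This gives $(i)$ by induction from the leaves. The unit is the type of the one-element structure in which all atoms are true.

For $(ii)$, the exponent $1$ works at leaves, and any exponent that works can be increased. Suppose $N$ works at all children $w$ of $v$, and let $N'=1+N\cdot\max_w|T_w|$. In a product of at least $N'$ elements of $\suc_w(t)$, some element occurs more than $N$ times. A copy of it can be added or removed without changing the product. Thus $\suc_w(t^{N'})=\suc_w(t^{N'+1})$ for all $w$, and $N'$ works at $v$.
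\end{proof}

\section{Switches for Horn Formulas}

Fix an infinite set of \emph{switches}. They are auxiliary symbols and are not interpreted in structures.

\begin{definition}[\bf switched Horn formula]\label{def:switch}
\emph{Expressions} are given by the grammar
\begin{align*}
\Phi,\Psi ::={}& \top\mid\bot\mid\alpha\mid\alpha\to\Phi\mid\Phi\wedge\Psi\mid\exists x\,\Phi\mid\forall x\,\Phi\\
&\mid\bot_c\mid\Phi\vee_c\Psi\mid\sw_c(\Phi,\Psi),
\end{align*}
where $\alpha$ is an atom and $c$ is a switch. For a set $K$ of switches (those that are on), we define an FO-formula $\Phi[K]$. The operation $[K]$ commutes with the constructors in the first line, and
\begin{align*}
\bot_c[K]&=\begin{cases}\bot&\text{if }c\in K,\\ \top&\text{otherwise,}\end{cases}\\
(\Phi\vee_c\Psi)[K]&=\begin{cases}\Phi[K]\vee\Psi[K]&\text{if }c\in K,\\ \Phi[K]\wedge\Psi[K]&\text{otherwise,}\end{cases}\\
\sw_c(\Phi,\Psi)[K]&=\Phi[K\setminus\{c\}]\wedge\big(\Phi[K\cup\{c\}]\vee\Psi[K]\big).
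\end{align*}
A \emph{switched Horn formula} is an FO-formula of the form $\Phi[\emptyset]$.
\end{definition}

The operator $\sw_c$ binds $c$ in its first argument, and $\Phi[K]$ depends only on which free switches of $\Phi$ are in $K$. We write $\bigvee^{c}_{i\in I}\Phi_i$ for a finitely iterated $\vee_c$, which is $\bot_c$ if $I=\emptyset$. It denotes a disjunction when $c$ is on and a conjunction when $c$ is off.

\begin{example}\label{ex:atom}
$(i)$ The Boolean algebras that have an atom form the standard example of an elementary class that is closed under direct products and is not Horn~\cite{CM58,CK90}. Let $\Phi(z)$ be
\begin{multline*}
\exists x\,\big(x\le z\wedge(x=0\to\bot_c)\wedge{}\\
\forall y\,(y\le x\to(y=0\vee_c y=x))\big).
\end{multline*}
With $c$ on, it says that there is an atom below $z$. With $c$ off, it holds in every Boolean algebra, as witnessed by $x=0$. So $\sw_c(\Phi(1),\bot)$ says that the algebra has an atom, and $\forall z\,\sw_c(\Phi(z),z=0)$ says that it is atomic.

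$(ii)$ In DL notation, let $\Theta$ be
$$
\exists R.\big(\exists R.(A\to\bot_c)\sqcap\exists R.(B\to\bot_c)\sqcap\forall R.(A\sqcup_c B)\big).
$$
Then $C_{\textit{at}}=\sw_c(\Theta,\bot)[\emptyset]$ is a satisfiable \ALC-concept, equivalent to $\Theta[\emptyset]\sqcap\Theta[\{c\}]$. Theorem~\ref{thm:finite} will show that it is not Horn, even over finite structures.
\end{example}

The following lemma makes precise the intention that each switch is on in at most one factor.

\begin{lemma}\label{lem:sound}
Let $K_i$, $i\in I$, be pairwise disjoint sets of switches with union $K$. If $\pa_i\models\Phi[K_i]$ for all $i\in I$, then $\prod_{i\in I}\pa_i\models\Phi[K]$. In particular, switched Horn formulas are preserved under direct products.
\end{lemma}
\begin{proof}
We use induction on expressions. The constructors of Horn's grammar are handled as usual: atoms are evaluated coordinatewise, existential witnesses are chosen coordinatewise, and universal instances are projected to the factors.

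\emph{Case} $\bot_c$. No $K_i$ contains $c$, so $\bot_c[K]=\top$.

\emph{Case} $\Phi\vee_c\Psi$. If $c\notin K$, this is a conjunction everywhere. Otherwise, $c\in K_j$ for exactly one $j$. Then $\pa_j$ satisfies one disjunct, say $\Phi[K_j]$, and every other $\pa_i$ satisfies both $\Phi[K_i]$ and $\Psi[K_i]$. By the induction hypothesis (IH), the product satisfies $\Phi[K]$.

\emph{Case} $\sw_c(\Phi,\Psi)$. IH for the sets $K_i\setminus\{c\}$ shows that the product satisfies $\Phi[K\setminus\{c\}]$. If $\pa_i\models\Psi[K_i]$ for all $i$, it also satisfies $\Psi[K]$. Otherwise, some $\pa_j$ satisfies $\Phi[K_j\cup\{c\}]$. Applying IH to $K_j\cup\{c\}$ and the sets $K_i\setminus\{c\}$, $i\ne j$, we find that the product satisfies $\Phi[K\cup\{c\}]$.
\end{proof}

\section{Expressive Completeness for Direct Products}

We now prove the converse of Lemma~\ref{lem:sound} within an arbitrary skeleton $S$. A \emph{$v$-expression} is built from $\top$, $\bot$, $\bot_c$, the atoms in $\At(v)$, and the expressions $\exists_w\Phi$ and $\forall_w\Phi$, where $w$ is a child of $v$ and $\Phi$ is a $w$-expression. The permitted connectives are $\wedge$, $\vee_c$, $\sw_c$, and $\alpha\to{}$ with $\alpha\in\At(v)$. If $\Phi$ is a $v$-expression, then every $\Phi[K]$ is a $v$-formula. At the root we speak of \emph{$S$-expressions}.

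\begin{theorem}[\bf expressive completeness: direct products]\label{thm:product}
Let $\mathcal C$ be a class of structures closed under binary products, such as the class of all structures or of all finite structures. For every skeleton $S$ and every $S$-formula $\varphi$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\varphi$ is preserved under binary products of members of $\mathcal C$;
\item[(2)] $\varphi$ is equivalent over $\mathcal C$ to a switched Horn formula;
\item[(3)] $\varphi$ is equivalent over $\mathcal C$ to $\Phi[\emptyset]$ for an $S$-expression $\Phi$.
\end{enumerate}
\end{theorem}

The induction needs a statement about expressions with free switches. In it, the types $m_1,\dots,m_r$ stand for individual factors, each with its own switch, and $P$ is a supply of further factors that may be used any number of times. For $\bar m=(m_1,\dots,m_r)\in T_v^r$ with $r\ge0$ and for $P\subseteq T_v$, let
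\begin{multline*}
\Gen(\bar m,P)=\{m_1\cdots m_r\,p_1\cdots p_e\mid{}\\
e\ge0,\ r+e\ge1,\ p_1,\dots,p_e\in P\}.
\end{multline*}
Fix distinct switches $c_1,c_2,\dots$

\begin{lemma}\label{lem:main}
For all $v$, $\bar m\in T_v^r$, and $P\subseteq T_v$, there is a $v$-expression $\Phi=\Phi_{\bar m,P}$, with free switches among $c_1,\dots,c_r$, such that
\begin{enumerate}
\item[(a)] $p\models\Phi[\emptyset]$ for all $p\in P$;
\item[(b)] $m_j\models\Phi[\{c_j\}]$ for $1\le j\le r$;
\item[(c)] every type satisfying $\Phi[\{c_1,\dots,c_r\}]$ is in $\Gen(\bar m,P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem:types}. We use induction on the height of $v$ and, for fixed $v$, on the \emph{deficit}
$$
\sum_{p\in P}\max\big(0,\,N-|\{j\mid m_j=p\}|\big).
$$

\emph{Case 1: the deficit is positive.} Pick $p\in P$ that occurs fewer than $N$ times in $\bar m$. Both $(\bar mp,P)$ and $(\bar m,P\setminus\{p\})$ have a smaller deficit, where $\bar mp$ is $\bar m$ with $p$ appended. Let $\Phi'$ and $\Phi''$ be the corresponding expressions, and put $\Phi=\sw_{c_{r+1}}(\Phi',\Phi'')$. For $K\subseteq\{c_1,\dots,c_r\}$, we have
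$$
\Phi[K]=\Phi'[K]\wedge\big(\Phi'[K\cup\{c_{r+1}\}]\vee\Phi''[K]\big).
$$
Every member of $P$ satisfies $\Phi'[\emptyset]$. The type $p$ satisfies $\Phi'[\{c_{r+1}\}]$, and the other members of $P$ satisfy $\Phi''[\emptyset]$. This proves (a). Condition (b) holds because $m_j$ satisfies both $\Phi'[\{c_j\}]$ and $\Phi''[\{c_j\}]$. Condition (c) holds because $\Gen(\bar mp,P)$ and $\Gen(\bar m,P\setminus\{p\})$ are subsets of $\Gen(\bar m,P)$.

\smallskip
\emph{Case 2: the deficit is zero.} If $r=0$, then $P=\emptyset$ and we take $\Phi=\bot$. Otherwise, let $m=m_1\cdots m_r$. Every $p\in P$ occurs at least $N$ times in $\bar m$, so
\begin{equation}\label{eq:absorb}
mp=m\quad\text{for all }p\in P.
\end{equation}
For a child $w$ of $v$, put
\begin{align*}
M_w&=\suc_w(m_1)\times\dots\times\suc_w(m_r),\\
P_w&=\textstyle\bigcup_{p\in P}\suc_w(p).
\end{align*}
For $\bar n\in M_w$, write $n=n_1\cdots n_r$ and $Q_n=\{q\in T_w\mid nq=n\}$. By Lemma~\ref{lem:types}, these products $n$ are exactly the elements of $\suc_w(m)$. By~\eqref{eq:absorb}, $\suc_w(m)$ is closed under multiplication by elements of $P_w$. Hence
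\begin{equation}\label{eq:gen}
\Gen(\bar n,Q_n)=\{n\},\qquad \Gen(\bar n,P_w)\subseteq\suc_w(m).
\end{equation}

\noindent\emph{Claim}. If $\bar n\in M_w$ and $p\in P$, then $\suc_w(p)\cap Q_n\ne\emptyset$.

\smallskip\noindent\emph{Proof of claim}. Let $e=N\cdot|T_w|$. By~\eqref{eq:absorb}, $n\in\suc_w(mp^e)$. So $n=n'q_1\cdots q_e$ with $n'\in\suc_w(m)$ and all $q_i\in\suc_w(p)$. Some $q$ occurs at least $N$ times among the $q_i$, and then $nq=n$. This proves the claim.

\smallskip
Let $\Phi$ be the conjunction of the following expressions, in which $w$ ranges over the children of $v$:
\begin{align}
&\alpha, &&\alpha\in\at(m);\label{eq:c1}\\
&\alpha\to\bot_{c_j}, &&1\le j\le r,\ \alpha\in\At(v)\setminus\at(m_j);\label{eq:c2}\\
&\exists_w\Phi_{\bar n,Q_n}, &&\bar n\in M_w;\label{eq:c3}
\end{align}
\begin{equation}\label{eq:c4}
\forall_w\ \bigvee^{c_1}_{n_1\in\suc_w(m_1)}\cdots\bigvee^{c_r}_{n_r\in\suc_w(m_r)}\Phi_{\bar n,P_w}.
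\end{equation}
The $w$-expressions used here exist by IH.

For (a), let $p\in P$ and let all switches be off. By~\eqref{eq:absorb}, $\at(m)\subseteq\at(p)$, which gives~\eqref{eq:c1}. The conjuncts~\eqref{eq:c2} are trivial. By the claim, $p$ has a $w$-successor with type in $Q_n$, and by IH(a) it witnesses~\eqref{eq:c3}. In~\eqref{eq:c4}, all the large connectives are conjunctions. Every $w$-successor of $p$ has its type in $P_w$, so it satisfies every conjunct by IH(a).

For (b), let only $c_j$ be on. As $\at(m)\subseteq\at(m_j)$, the type $m_j$ satisfies~\eqref{eq:c1}. An implication~\eqref{eq:c2} with switch $c_j$ has a false premise at $m_j$, and the others are trivial. By IH(b), a $w$-successor of type $n_j$ witnesses~\eqref{eq:c3}. In~\eqref{eq:c4}, the $j$-th large connective is a disjunction and the others are conjunctions. Given a $w$-successor of $m_j$, choose the disjunct for which $n_j$ is its type. By IH(b), this successor satisfies $\Phi_{\bar n,P_w}[\{c_j\}]$, whatever the other $n_i$ are.

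For (c), let $t$ satisfy $\Phi$ with $c_1,\dots,c_r$ on. By~\eqref{eq:c1} and~\eqref{eq:c2},
$$
\at(m)\subseteq\at(t)\subseteq\textstyle\bigcap_j\at(m_j)=\at(m).
$$
By IH(c) and~\eqref{eq:gen}, the conjuncts~\eqref{eq:c3} give $\suc_w(m)\subseteq\suc_w(t)$, and~\eqref{eq:c4} gives the reverse inclusion. Thus $t=m\in\Gen(\bar m,P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
$(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from Lemma~\ref{lem:sound}. For $(1)\Rightarrow(3)$, the case $r=0$ of Lemma~\ref{lem:main} yields the following:
\begin{itemize}
\item[$(*)$] every set $P$ of root types that is closed under multiplication is defined by $\Phi[\emptyset]$ for some $S$-expression $\Phi$.
\end{itemize}
Let $P$ be the set of types of the pointed models of $\varphi$ whose structure is in $\mathcal C$. By (1), $P$ is closed under multiplication. The formula given by $(*)$ implies $\varphi$, and it is implied by $\varphi$ over~$\mathcal C$.
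\end{proof}

Taking $S=S_\varphi$, we see that the switched Horn formula needs no greater quantifier rank and no more variables than $\varphi$, and that it is in GF if $\varphi$ is. Lemma~\ref{lem:sound} applies to infinite products as well, so we also recover Vaught's theorem that preservation under binary products implies preservation under all direct products~\cite{FV59}. If $\varphi$ is an \ALC-concept, the $S_\varphi$-expressions belong to the grammar
\begin{align*}
\Phi,\Psi::={}&\top\mid\bot\mid A\mid A\to\Phi\mid\Phi\sqcap\Psi\mid\exists R.\Phi\mid\forall R.\Phi\\
&\mid\bot_c\mid\Phi\sqcup_c\Psi\mid\sw_c(\Phi,\Psi).
\end{align*}
We call the resulting \ALC-concepts $\Phi[\emptyset]$ \emph{\swALC-concepts}.

\begin{corollary}\label{cor:product}
The following hold both over all structures and over finite structures.

$(i)$ The models of an FO-theory are closed under binary products iff the theory is equivalent to a set of switched Horn sentences.

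$(ii)$ An \ALC-TBox is preserved under binary products iff it is equivalent to $\top\sqsubseteq D$ for an \swALC-concept $D$ of no greater depth.

$(iii)$ An FO-formula $\varphi(x)$ is invariant under bisimulations and preserved under binary products iff it is equivalent to an \swALC-concept.
\end{corollary}
\begin{proof}
The implications from right to left follow from Lemma~\ref{lem:sound} and the bisimulation invariance of \ALC. For $(i)$, apply $(*)$, for each axiom $\varphi$, to the $S_\varphi$-types of the (finite) models of the theory. The resulting sentence follows from the theory and implies $\varphi$. For $(ii)$, write the TBox as $\top\sqsubseteq C$ and apply $(*)$ to the $S_C$-types of all points of its (finite) models. The resulting concept $D$ holds everywhere in those models and implies $C$. For $(iii)$, use Theorem~\ref{thm:product} and the van Benthem--Rosen theorem~\cite{vB83,Rosen97}: in either setting, a bisimulation invariant FO-formula is equivalent to an \ALC-concept.
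\end{proof}

\section{The Horn Fragments of \ALC{} and GF}

We turn to the second question. In \hGF~\cite{JPWZ19}, as in GF, a guard must contain every free variable of its scope. We drop this requirement for the variables that do not interact with the quantified ones in any atom.

\begin{definition}[\bf \hGFp{} and \hALCp]\label{def:plus}
The formulas of \hGFp{} are given by the grammar
$$
\eta::=\top\mid\bot\mid\alpha\mid\alpha\to\eta\mid\eta\wedge\eta'\mid\exists\ybf(\gamma\wedge\eta)\mid\forall\ybf(\gamma\to\eta),
$$
where $\alpha$ and $\gamma$ are atoms, $\gamma$ contains $\ybf$, and:
\begin{itemize}
\item[(G)] if a variable of $\ybf$ occurs free in $\eta$ within some atom, then every variable that occurs free in $\eta$ within that occurrence of the atom belongs to $\gamma$.
\end{itemize}
Guards inside $\eta$ count as atoms here. The language \hALCp{} consists of the formulas of this grammar with no free variable other than $x$ in which every $\alpha$ is unary and every quantifier has the form $\exists y\,(R(z,y)\wedge\eta)$ or $\forall y\,(R(z,y)\to\eta)$ with $z\ne y$. In this case, (G) holds automatically.
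\end{definition}

\begin{example}\label{ex:plus}
The concept $(\exists R.\top\sqcap\forall R.A)\to B$, which separates \hALC{} from $\ALC\cap\text{Horn FO}$ in~\cite{JPWZ19}, is equivalent to the \hALCp-formula
$$
\forall y\,\big(R(x,y)\to\exists z\,(R(x,z)\wedge(A(z)\to B(x)))\big).
$$
The TBox used there to separate \hGF{} from $\text{GF}\cap\text{Horn FO}$ is equivalent to the universal closure of the \hALCp-formula
\begin{multline*}
E(x)\to\exists y\,\big(R(x,y)\wedge\exists z\,(R'(x,z)\wedge{}\\
(A(y)\to(B(z)\to D(x))))\big).
\end{multline*}
The guard $R'(x,z)$ misses $y$. This is allowed because no atom contains both $y$ and $z$.
\end{example}

All formulas of Definition~\ref{def:plus} are Horn formulas. They also lie, up to equivalence, in the other half of the intersection.

\begin{lemma}\label{lem:elim}
Every \hGFp-formula can be effectively rewritten into an equivalent GF-formula, and every \hALCp-formula into an equivalent \ALC-concept.
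\end{lemma}
\begin{proof}
We show by induction that $\eta$ is equivalent to a Boolean combination of GF-formulas $\theta$ with the following property: the free variables of $\theta$, if any, all occur free in $\eta$ within a single atom. Only the quantifiers need an argument, and the two cases are dual. For $\exists\ybf\,(\gamma\wedge\eta)$, write $\eta$ in disjunctive normal form over the formulas $\theta$ and distribute the quantifier over the disjuncts. In each disjunct, move out of the scope those $\theta$ and $\neg\theta$ that have no free variable from $\ybf$. They keep the required property. By (G), the remaining ones have all their free variables in $\gamma$. So what is left of the quantified formula is in GF, and its free variables occur in $\gamma$.

For \hALCp, the same rewriting produces only formulas $\theta$ of the form $C(z)$, with $C$ a concept and $z$ a free variable.
\end{proof}

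\subsection{Expressive Completeness for \hALCp{} and \hGFp}

Instead of reduced products we use finite products of bounded Boolean powers, which we describe directly.

\begin{definition}[\bf step product]
Let $\Omega$ be a non-empty compact Hausdorff space with a basis of clopen sets. Let $\Amf_\omega$, $\omega\in\Omega$, be a family of structures that is constant on each block of some finite clopen partition of $\Omega$. Its \emph{step product} $\Dmf$ is the substructure of $\prod_\omega\Amf_\omega$ consisting of the locally constant functions. If $\pa$ is $\Dmf$ with an assignment, then evaluation at $\omega$ gives a pointed structure $\pa_\omega$, and we call $\pa$ a step product of the $\pa_\omega$. The \emph{$v$-profile} of $\pa$ is the map that sends $\omega$ to the $v$-type of $\pa_\omega$.
\end{definition}

\begin{lemma}\label{lem:step}
$(i)$ Horn formulas are preserved under step products.

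$(ii)$ Let $\pa$ be a step product with $v$-profile $\pi$, and let $w$ be a child of $v$. The $w$-profiles of the $w$-successors of $\pa$ are exactly the locally constant maps $g\colon\Omega\to T_w$ with $g(\omega)\in\suc_w(\pi(\omega))$ for all $\omega$.
\end{lemma}
\begin{proof}
By compactness, any finitely many locally constant maps are constant on the blocks of a common finite clopen partition. Thus profiles are locally constant. Moreover, if a formula with parameters from $\Dmf$ has a witness in every coordinate, then choosing one witness per block gives a locally constant function. Now $(i)$ follows by the same induction as for direct products. For $(ii)$, the guard $\gamma_w$ holds in $\Dmf$ iff it holds in all coordinates. So the profile of a successor has the stated form. Conversely, given $g$, we choose values for $\ybf_w$ block by block, on a partition on whose blocks $g$ is also constant.
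\end{proof}

\begin{theorem}[\bf expressive completeness: Horn fragments]\label{thm:horn}
For an \ALC-concept \textup{(}a GF-formula\textup{)} $\varphi$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\varphi$ is equivalent to a Horn formula;
\item[(2)] $\varphi$ is preserved under step products;
\item[(3)] $\varphi$ is equivalent to a formula of \hALCp{} \textup{(}of \hGFp\textup{)}.
\end{enumerate}
An \ALC-TBox is equivalent to a Horn sentence iff it is equivalent to $\forall x\,\eta$ for some $\eta$ in \hALCp.
\end{theorem}

We again prove a statement about an arbitrary skeleton $S$. A \emph{play} $\Delta$ is a finite sequence of \emph{positions} $0,\dots,n$, where position $i$ carries a node $v_i$ and a renaming $\rho_i$ of $\var(v_i)$. The node $v_0$ is the root, and $\rho_0$ is the identity. Each $i>0$ has a \emph{parent} $j<i$, not necessarily $i-1$, such that $v_i$ is a child of $v_j$. The renaming $\rho_i$ sends $\ybf_{v_i}$ to fresh variables and agrees with $\rho_j$ on the rest of $\var(v_i)$. We write $\Delta+(j,w)$ for the extension of $\Delta$ by a position with parent $j$ and node $w$.

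We define \emph{$\Delta$-formulas} simultaneously for all plays. Put $\alpha^i=\rho_i(\alpha)$ for $\alpha\in\At(v_i)$. The $\Delta$-formulas include $\top$, $\bot$, and all $\alpha^i$, and they are closed under $\wedge$ and $\alpha^i\to{}$. If $\eta$ is a $(\Delta+(j,w))$-formula and $\rho$ is the renaming at the new position, then
\begin{align*}
\exists_{j,w}\eta&=\exists\rho(\ybf_w)\,(\rho(\gamma_w)\wedge\eta),\\
\forall_{j,w}\eta&=\forall\rho(\ybf_w)\,(\rho(\gamma_w)\to\eta)
\end{align*}
are $\Delta$-formulas. An \emph{$S$-Horn formula} is a $\Delta$-formula for the play with the single position $0$. It is clearly a Horn formula.

A \emph{run} for $\Delta$ is a tuple $\bar s$ with $s_i\in T_{v_i}$ such that $s_i\in\suc_{v_i}(s_j)$ whenever $j$ is the parent of $i$. An assignment \emph{realizes} $\bar s$ if its composition with $\rho_i$ has $v_i$-type $s_i$ for all $i$. Every run is realized, since values for the fresh variables can be chosen one position at a time. These choices do not affect earlier positions. By induction, the truth of a $\Delta$-formula therefore depends only on the run realized, and
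\begin{align*}
\bar s\models\alpha^i&\ \text{ iff }\ \alpha\in\at(s_i),\\
\bar s\models\exists_{j,w}\eta&\ \text{ iff }\ \bar ss\models\eta\text{ for some }s\in\suc_w(s_j),\\
\bar s\models\forall_{j,w}\eta&\ \text{ iff }\ \bar ss\models\eta\text{ for all }s\in\suc_w(s_j).
\end{align*}
In particular, the truth of an $S$-Horn formula depends only on the root type.

\begin{lemma}\label{lem:keisler}
For every skeleton $S$ and every class $\mathcal M$ of pointed structures, there is an $S$-Horn formula $\eta$, true throughout $\mathcal M$, such that every root type satisfying $\eta$ is the type of a step product of members of $\mathcal M$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of root types of members of $\mathcal M$. There are finitely many root types. So some $S$-Horn formula $\eta$ true on $\Gamma$ implies all $S$-Horn formulas true on $\Gamma$. Let $t_0\models\eta$. We construct a step product of type $t_0$.

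Consider triples $(\Delta,X,\bar t)$, where $X$ is a set of runs and $\bar t$ is a run for $\Delta$. Call such a triple \emph{good} if $\bar t$ satisfies every $\Delta$-formula true on all of $X$. Then $X\ne\emptyset$, because $\bot$ is a $\Delta$-formula. The one-position play with $\Gamma$ and $t_0$ is good. The following three operations lead from good triples to good triples.

\smallskip\noindent
(\emph{clean}) Delete from $X$ all $\bar s$ such that $\at(t_i)\not\subseteq\at(s_i)$ for some~$i$. To see that goodness is kept, let $\beta_1,\dots,\beta_h$ list the atoms $\alpha^i$ true at $\bar t$. If $\zeta$ holds on the remaining runs, then $\beta_1\to(\cdots\to(\beta_h\to\zeta))$ holds on $X$. It thus holds at $\bar t$, and so does $\zeta$.

\smallskip\noindent
(\emph{back}) Given $t\in\suc_w(t_j)$, pass to $(\Delta+(j,w),X',\bar tt)$, where $X'=\{\bar ss\mid\bar s\in X,\ s\in\suc_w(s_j)\}$. If $\zeta$ holds on $X'$, then $\forall_{j,w}\zeta$ holds on $X$ and hence at $\bar t$. So $\bar tt\models\zeta$.

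\smallskip\noindent
(\emph{forth}) Given $g\colon X\to T_w$ with $g(\bar s)\in\suc_w(s_j)$ for all $\bar s\in X$, let $X'=\{\bar s\,g(\bar s)\mid\bar s\in X\}$. Pass to a good triple $(\Delta+(j,w),X',\bar tt)$ with $t\in\suc_w(t_j)$. Such a $t$ exists. Otherwise, for each $t\in\suc_w(t_j)$, some $\zeta_t$ is true on $X'$ and false at $\bar tt$. Then $\exists_{j,w}\bigwedge_t\zeta_t$ is true on $X$ and false at $\bar t$, a contradiction.

\smallskip
We apply these operations exhaustively. Let $T$ be the disjoint union of the sets $T_v$. A \emph{task} is a triple $(j,w,t)$ with $t\in T_w$, or a triple $(j,w,g)$ with $g\colon T^{k+1}\to T_w$ for some $k$. A task is \emph{enabled} if position $j$ exists, $w$ is a child of $v_j$, and the premise of (\emph{back}) or (\emph{forth}), respectively, holds. In the second case, position $k$ must exist too, and $g$ is applied to $(s_0,\dots,s_k)$. There are countably many tasks. List them so that each occurs infinitely often. First clean the initial triple. At stage $n$, if the $n$-th task is enabled, carry it out and clean the result. Otherwise, change nothing. Let $(\Delta_n,X_n,\bar t_n)$ be the triple obtained.

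Let $I$ be the set of all positions ever created, and let $t_i$, $i\in I$, be the entries of the runs $\bar t_n$. In the compact space $\prod_{i\in I}T_{v_i}$, let $\Omega_n$ be the set of sequences whose restriction to $\Delta_n$ is in $X_n$. These sets are non-empty, clopen, and decreasing. So $\Omega=\bigcap_n\Omega_n$ is non-empty, and
\begin{itemize}
\item[$(\dagger)$] a clopen set containing $\Omega$ contains $\Omega_n$ for all large $n$.
\end{itemize}
Let $\pi_i\colon\Omega\to T_{v_i}$ be the projections. If $i$ has parent $j$ and node $w$, then $t_i\in\suc_w(t_j)$ and $\pi_i(\omega)\in\suc_w(\pi_j(\omega))$ for all $\omega$. In addition, the following hold for every $j\in I$ and every child $w$ of $v_j$.
\begin{enumerate}
\item[(a)] $\at(t_j)=\bigcap_{\omega\in\Omega}\at(\pi_j(\omega))$.
\item[(b)] Each $t\in\suc_w(t_j)$ equals $t_i$ for some position $i$ with parent $j$ and node $w$.
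\item[(c)] Each locally constant $g\colon\Omega\to T_w$ with $g(\omega)\in\suc_w(\pi_j(\omega))$ for all $\omega$ equals $\pi_i$ for some position $i$ with parent $j$ and node $w$.
\end{enumerate}
In (a), the inclusion from left to right is ensured by cleaning. If $\alpha$ is in the right-hand side, then by $(\dagger)$ the atom $\alpha^j$ holds on some $X_n$, and goodness gives $\alpha\in\at(t_j)$. Item (b) holds because the task $(j,w,t)$ is eventually carried out. In (c), compactness implies that $g$ depends on finitely many coordinates, so it is represented by a task. By $(\dagger)$, this task is enabled at all large stages. It is thus carried out, and the position it creates is as required.

For each $s\in\Gamma$, choose $\pa_s\in\mathcal M$ of type $s$. Let $\pa$ be the step product of the family $\pa_{\pi_0(\omega)}$, $\omega\in\Omega$, and let $\Dmf$ be its structure.

\smallskip\noindent\emph{Claim}. If $\pb$ is $\Dmf$ with any assignment whose $v_j$-profile is $\pi_j$, then $\pb$ has $v_j$-type $t_j$.

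\smallskip\noindent\emph{Proof of claim}. We use induction on the height of $v_j$. Let $u$ be the type of $\pb$. By (a), $\at(u)=\at(t_j)$. By Lemma~\ref{lem:step}$(ii)$ and (c), the profiles of the $w$-successors of $\pb$ are exactly the maps $\pi_i$ where $i$ has parent $j$ and node $w$. By IH, $\suc_w(u)$ consists of the corresponding types $t_i$. By (b), these are exactly the elements of $\suc_w(t_j)$. So $u=t_j$, which proves the claim.

\smallskip
The root profile of $\pa$ is $\pi_0$. Hence $\pa$ has type $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
$(3)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(2)$ is Lemma~\ref{lem:step}$(i)$. Assume (2), and apply Lemma~\ref{lem:keisler} to $S_\varphi$ and the class of pointed models of $\varphi$. The resulting $S_\varphi$-Horn formula $\eta$ is equivalent to $\varphi$. If $\varphi$ is a concept, then $\eta$ is in \hALCp{} by construction.

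If $\varphi$ is in GF, we have to check (G) for the quantifier that creates a position $i$. Its guard contains all of $\rho_i(\var(v_i))$. Any atom in its scope has its variables in $\rho_k(\var(v_k))$ for a single position $k$. A position inherits variables only from its parent. So, if the atom contains a variable created at $i$, then $k$ is $i$ or a descendant of $i$. Each variable of the atom is then either created after $i$, and thus bound inside the scope, or belongs to $\rho_i(\var(v_i))$. This is (G).

Finally, let the TBox $\top\sqsubseteq C$ be equivalent to a Horn sentence. Its models are closed under step products. Apply Lemma~\ref{lem:keisler} to $S_C$ and the class of its models with arbitrary assignments. The resulting $\eta$ holds at every point of every model, and it implies $C$. So the TBox is equivalent to $\forall x\,\eta$. The converse is trivial.
\end{proof}

The Keisler--Galvin theorem~\cite{Keisler65,Galvin70} states that an FO-formula is equivalent to a Horn formula iff it is preserved under reduced products. Combining it with van Benthem's theorem, Lemma~\ref{lem:elim}, and Theorem~\ref{thm:horn}, we find that \hALCp{} expresses exactly the FO-properties that are invariant under bisimulations and preserved under reduced products.

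\subsection{Finite Structures}

Unlike Theorem~\ref{thm:product}, Theorem~\ref{thm:horn} was proved using infinite structures. For GF, this cannot be avoided.

\begin{theorem}[\bf Horn fragments in the finite]\label{thm:finite}
$(i)$ An \ALC-concept that is equivalent to a Horn formula over finite structures is equivalent to a \hALCp-formula.

$(ii)$ The concept $C_{\textit{at}}$ is preserved under direct products, but is not equivalent to a Horn formula over finite structures.

$(iii)$ Some GF-sentence is equivalent over finite structures to a Horn sentence, but not to any \hGFp-sentence.
\end{theorem}
\begin{proof}
$(i)$ Let $C$ have depth $\ell$ and be equivalent to a Horn formula $\zeta(x)$ over finite structures. We may assume that the vocabulary is finite. Let $\mathcal M$ be the class of finite trees of depth at most $\ell$, with one role name per edge, that satisfy $C$ at the root $x$. By the finite tree model property of \ALC, every $S_C$-type satisfying $C$ occurs in $\mathcal M$. By Lemma~\ref{lem:keisler}, it thus suffices to show that every step product $\pa$ of members of $\mathcal M$ satisfies $C$.

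Every element of $\pa$ has at most one incoming edge, and no path is longer than $\ell$. So $\pa$ is a forest of bounded depth. Let $q$ exceed the quantifier ranks of $C$ and $\zeta$, and mark the value of $x$. Working upwards from the leaves, keep at most $q$ copies of each isomorphism type of subtree below each node, and then at most $q$ copies of each component. The result is finite, and the usual Ehrenfeucht-Fra\"iss\'e argument shows that it agrees with $\pa$ on formulas of rank at most $q$. Now $\pa\models\zeta$ by Lemma~\ref{lem:step}$(i)$. So the finite forest satisfies $\zeta$ and hence $C$, and therefore $\pa\models C$.

\smallskip
$(ii)$ Preservation follows from Lemma~\ref{lem:sound}. Let $\Dmf$ be a step product over a space without isolated points, such as the Cantor space. Suppose that an element of $\Dmf$ has $R$-successors $g\notin A^\Dmf$ and $h\notin B^\Dmf$. Then $A$ fails for $g$ on a non-empty clopen set, and likewise $B$ for $h$. Choose distinct points $\omega$ and $\omega'$ in these two sets, and a clopen set $W$ that contains $\omega$ but not $\omega'$. The function equal to $g$ on $W$ and to $h$ elsewhere is an $R$-successor that is neither in $A^\Dmf$ nor in $B^\Dmf$. So $\Theta[\{c\}]$, and hence $C_{\textit{at}}$, holds nowhere in $\Dmf$. As $C_{\textit{at}}$ is satisfiable, it is not preserved under step products. Now apply $(i)$ and Lemma~\ref{lem:step}$(i)$.

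\smallskip
$(iii)$ Take fresh predicates $G$ and $F$, and let $\chi$ be the Horn sentence
\begin{multline*}
\exists y\,\big[\exists x\,(G(x,y)\wedge\exists z\,(G(x,z)\wedge\neg F(z)))\wedge{}\\
\exists x\,(G(x,y)\wedge\forall z\,(G(x,z)\to F(z)))\big].
\end{multline*}
With equality guards added, $\varphi=\chi\wedge\exists x\,C_{\textit{at}}(x)$ is a satisfiable GF-sentence. By the argument for $(ii)$, it is not equivalent to a Horn sentence. Every satisfiable GF-sentence has a finite model~\cite{Graedel99}, so two GF-sentences that are equivalent over finite structures are equivalent. By Lemma~\ref{lem:elim}, $\varphi$ is therefore not equivalent to a \hGFp-sentence over finite structures.

Consider the sets $U(a,b)=\{z\mid G(a,z)\wedge G(b,z)\}$. Let $\delta$ be the FO-sentence stating that there are non-empty sets $U\subsetneq U'$ of this form with no set of this form strictly between them. Every model of $\chi$ has elements $a,b$ with $\emptyset\ne U(a,b)\subsetneq U(a,a)$. So every finite model of $\chi$ satisfies $\delta$.

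We claim that every step product $\Dmf$ of models of $\varphi$ satisfies $\psi=\chi\wedge(\delta\to\varphi)$. It satisfies $\chi$ by Lemma~\ref{lem:step}$(i)$. Suppose first that $\Omega$ has an isolated point $\omega$. Then $\Dmf\cong\Amf_\omega$, and we are done, or $\Dmf\cong\Amf_\omega\times\Dmf'$ for a step product $\Dmf'$ of models of $\varphi$. Some element of $\Amf_\omega$ satisfies $\Theta[\emptyset]$ and $\Theta[\{c\}]$, and some element of $\Dmf'$ satisfies the Horn formula $\Theta[\emptyset]$. By Lemma~\ref{lem:sound}, their pair satisfies $C_{\textit{at}}$. So $\Dmf\models\varphi$.

Suppose now that $\Omega$ has no isolated point. We show that $\delta$ fails. Let $\emptyset\ne U(f,f')\subsetneq U(g,g')$ in $\Dmf$. Elements of $\Dmf$ can be altered on a clopen neighborhood of any point. Hence $U(f(\omega),f'(\omega))\subseteq U(g(\omega),g'(\omega))$ for all $\omega$, and the inclusion is strict on a non-empty clopen set $W$. Split $W$ into two non-empty clopen sets. The parameters equal to $g,g'$ on the first of them and to $f,f'$ elsewhere define a set strictly between $U(f,f')$ and $U(g,g')$. This proves the claim.

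By Lemma~\ref{lem:keisler} for $S_\psi$, there is a Horn sentence $\eta$ with $\varphi\models\eta$ and $\eta\models\psi$. Over finite structures, $\psi$ implies $\varphi$. So $\eta$ and $\varphi$ are equivalent there.
\end{proof}

\section{Limits of Concept Grammars}

One might still hope for a definition of the Horn concepts in the format of \hALC, without variables or switches. We show that there is none.

\begin{definition}[\bf concept grammar]
A \emph{constructor} of arity $h\ge0$ is an \ALC-concept $O(X_1,\dots,X_h)$ whose concept names are among the placeholders $X_1,\dots,X_h$. It may use any role names, and each placeholder may occur any number of times. A \emph{concept grammar} has a set of nonterminals, a start symbol, and a set of rules of two kinds: $Z::=O(Z_1,\dots,Z_h)$ for a constructor $O$, and $Z::=A$, where $A$ stands for an arbitrary concept name. The grammar is \emph{$k$-ary} if all its constructors have arity at most $k$.
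\end{definition}

The sets of nonterminals and rules need not be finite. The definitions of $\mathcal{EL}$, of \hALC, of its extension by $\nabla$ in~\cite{JPWZ19}, and of Sturm's fragment with unary modalities are all binary concept grammars. By Lemma~\ref{lem:elim}, there is an \ALC-concept $H_n$ equivalent to the Horn formula
$$
\exists y\,\Big(R(x,y)\wedge\bigwedge_{i=1}^n\big(B_i(y)\to A_i(x)\big)\Big).
$$

\begin{theorem}[\bf no concept grammar]\label{thm:grammar}
Let $\mathcal G$ be a $k$-ary concept grammar, $k\ge1$.

$(i)$ If all concepts generated by $\mathcal G$ are preserved under binary products, then none of them is equivalent to $H_{k+1}$.

$(ii)$ If all inclusions $\top\sqsubseteq C$ with $C$ generated by $\mathcal G$ are preserved under binary products, then no set of them is equivalent to $E\sqsubseteq H_{k+1}$, where $E$ is a fresh concept name.
\end{theorem}

The proof rests on a property of Boolean functions. A \emph{read-once tree} over a finite set $V$ has constants and the elements of $V$ as leaves, each element occurring exactly once, and arbitrary Boolean functions as inner nodes. It computes a function $f\colon 2^V\to\{0,1\}$, where, on input $X$, a leaf from $V$ has value $1$ iff it belongs to $X$.

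\begin{lemma}\label{lem:cover}
Let $f$ be computed by a read-once tree whose nodes have at most $k$ children, $k\ge1$. If $f^{-1}(b)\ne\emptyset$, then there are $X_1,\dots,X_k\in f^{-1}(b)$ with $X_1\cup\dots\cup X_k=\bigcup f^{-1}(b)$.
\end{lemma}
\begin{proof}
We use induction on the tree. For a leaf, $f^{-1}(b)$ has just one element. Otherwise, let the children of the root compute $f_1,\dots,f_h$ over the disjoint sets $W_1,\dots,W_h$, where $h\le k$. Call $i$ \emph{full} if $f_i(X\cap W_i)=f_i(W_i)$ for some $X\in f^{-1}(b)$. In that case $X\cup W_i\in f^{-1}(b)$. So we can choose $X_1,\dots,X_k\in f^{-1}(b)$ with $W_i\subseteq X_i$ for every full $i$.

If $i$ is not full, then $f_i(X\cap W_i)$ has the same value $b_i=1-f_i(W_i)$ for all $X\in f^{-1}(b)$. Take sets $Y_1,\dots,Y_k$ for $f_i$ and $b_i$ by IH, and replace the part $X_j\cap W_i$ of each $X_j$ by $Y_j$. This changes no input of the root. After doing so for all $i$ that are not full, the sets $X_j$ cover $W_i\cap\bigcup f^{-1}(b)$ for every $i$.
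\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
Let $n=k+1$. Let $\Amf_0$ be the tree with root $o$ and $R$-successors $e_1,\dots,e_n$, where $e_i$ is in $B_j$ iff $i\ne j$, the name $E$ holds exactly at $o$, and all other predicates are empty. For $1\le i\le n$, obtain $\Amf_i$ by putting $o$ into all $A_j$ with $j\ne i$. Then $o$ satisfies $H_n$ in $\Amf_i$, with witness $e_i$. In the power $\Amf_0^k$, however, the point $\bar o=(o,\dots,o)$ does not satisfy $H_n$: it is in no $A_j$, while each of its successors is in some $B_j$ because $k<n$.

For $(i)$, let $C$ be generated by $\mathcal G$ and true at $o$ in $\Amf_1,\dots,\Amf_n$. We show that $C$ holds at $\bar o$ in $\Amf_0^k$. In a derivation tree of $C$, replace each leaf labeled with one of $A_1,\dots,A_n$ by a fresh concept name of its own. The resulting concept $C'$ is also generated by $\mathcal G$. Let $V_i$ be the set of names that replace $A_i$, and let $V=V_1\cup\dots\cup V_n$. For $X\subseteq V$, obtain $\Amf_X$ from $\Amf_0$ by putting $o$ into all names in $V\setminus X$. Let $f(X)$ be the truth value of $C'$ at $o$ in $\Amf_X$.

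The truth values of concepts at $e_1,\dots,e_n$ do not depend on $X$. Hence the value at $o$ of the concept at a node of the derivation tree is a fixed Boolean function of the values at $o$ of the concepts at its children. So Lemma~\ref{lem:cover} applies to $f$. We have $f(V_i)=1$ for each $i$, because $C$ holds at $o$ in $\Amf_i$. Thus there are $X_1,\dots,X_k\in f^{-1}(1)$ with union $V$. Every name in $V$ is empty in some $\Amf_{X_j}$, and so $\prod_j\Amf_{X_j}=\Amf_0^k$. Since $C'$ is preserved under products, it holds at $\bar o$ in $\Amf_0^k$. In this structure, all $A_i$ and all names in $V$ are empty, so $C$ and $C'$ have the same extension. Hence $C$ holds at $\bar o$, as required.

For $(ii)$, the structures $\Amf_1,\dots,\Amf_n$ are models of $E\sqsubseteq H_n$, and $\Amf_0^k$ is not. Let $C$ be generated by $\mathcal G$ and let $\top\sqsubseteq C$ hold in $\Amf_1,\dots,\Amf_n$. Then $C'$ holds at $e_1,\dots,e_n$ in every $\Amf_X$. So the structures $\Amf_{X_j}$ chosen above are models of $\top\sqsubseteq C'$. Their product $\Amf_0^k$ is then a model of $\top\sqsubseteq C'$, and hence of $\top\sqsubseteq C$.
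\end{proof}

\section{Conclusion and Outlook}

Horn's grammar becomes complete for direct products once switches are added, and this holds uniformly for FO, its finite-variable and guarded fragments, and \ALC, over all and over finite structures. The Horn parts of \ALC{} and GF require a different change, namely a more liberal scoping of quantifiers. For concepts, up to equivalence, we obtain
$$
\hALC\ \subsetneq\ \hALCp\ \subsetneq\ \swALC\ \subsetneq\ \ALC .
$$
The second language is $\ALC\cap\text{Horn FO}$ and consists of the concepts preserved under reduced products. The third consists of those preserved under direct products. By Theorem~\ref{thm:grammar}, neither of them, nor any language between them, has a concept grammar of bounded arity.

Several questions remain. The formulas constructed in Lemma~\ref{lem:main} are of non-elementary size and use many switches. We do not know how far their size can be reduced, or whether a fixed number of reusable switches is enough. We have not settled whether the TBox part of Theorem~\ref{thm:horn} holds over finite structures. Finally, Theorem~\ref{thm:grammar} concerns \ALC{} only. Its proof uses the fact that a concept passes on a single bit about the labels of the root, so an analogue for grammars of guarded formulas would need a different argument.

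\begin{thebibliography}{99}

\bibitem{HMS05} U.~Hustadt, B.~Motik, and U.~Sattler, ``Data complexity of reasoning in very expressive description logics,'' in \emph{Proc.\ IJCAI}, 2005.

\bibitem{Sturm00} H.~Sturm, ``Modal Horn classes,'' \emph{Studia Logica}, vol.~64, 2000.

\bibitem{Horn51} A.~Horn, ``On sentences which are true of direct unions of algebras,'' \emph{J.\ Symb.\ Log.}, vol.~16, pp.~14--21, 1951.

\bibitem{CM58} C.~C. Chang and A.~C. Morel, ``On closure under direct product,'' \emph{J.\ Symb.\ Log.}, vol.~23, pp.~149--154, 1958.

\bibitem{Keisler65} H.~J. Keisler, ``Reduced products and Horn classes,'' \emph{Trans.\ Amer.\ Math.\ Soc.}, vol.~117, pp.~307--328, 1965.

\bibitem{Galvin70} F.~Galvin, ``Horn sentences,'' \emph{Ann.\ Math.\ Logic}, vol.~1, pp.~389--422, 1970.

\bibitem{Weinstein65} J.~M. Weinstein, ``First order properties preserved by direct product,'' Ph.D. dissertation, University of Wisconsin, Madison, 1965.

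\bibitem{JPWZ19} J.~C. Jung, F.~Papacchini, F.~Wolter, and M.~Zakharyaschev, ``Model comparison games for Horn description logics,'' in \emph{Proc.\ LICS}, 2019. arXiv:1904.06919.

\bibitem{CK90} C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, 3rd~ed. North-Holland, 1990.

\bibitem{Lyndon59} R.~C. Lyndon, ``Existential Horn sentences,'' \emph{Proc.\ Amer.\ Math.\ Soc.}, vol.~10, pp.~994--998, 1959.

\bibitem{Appel59} K.~I. Appel, ``Horn sentences in identity theory,'' \emph{J.\ Symb.\ Log.}, vol.~24, pp.~306--310, 1959.

\bibitem{LPW11} C.~Lutz, R.~Piro, and F.~Wolter, ``Description logic TBoxes: Model-theoretic characterizations and rewritability,'' in \emph{Proc.\ IJCAI}, 2011.

\bibitem{FV59} S.~Feferman and R.~L. Vaught, ``The first order properties of products of algebraic systems,'' \emph{Fund.\ Math.}, vol.~47, pp.~57--103, 1959.

\bibitem{Mansfield72} R.~Mansfield, ``Horn classes and reduced direct products,'' \emph{Trans.\ Amer.\ Math.\ Soc.}, vol.~172, 1972.

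\bibitem{Burris75} S.~Burris, ``Boolean powers,'' \emph{Algebra Universalis}, vol.~5, 1975.

\bibitem{Nelson84} G.~C. Nelson, ``Boolean powers, recursive models, and the Horn theory of a structure,'' \emph{Pacific J.\ Math.}, vol.~114, pp.~207--220, 1984.

\bibitem{Otto99} M.~Otto, ``Bisimulation-invariant PTIME and higher-dimensional $\mu$-calculus,'' \emph{Theor.\ Comput.\ Sci.}, vol.~224, 1999.

\bibitem{AW12} I.~Adler and M.~Weyer, ``Tree-width for first order formulae,'' \emph{Log.\ Methods Comput.\ Sci.}, vol.~8, no.~1, 2012.

\bibitem{Post41} E.~L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem{Rosen97} E.~Rosen, ``Modal logic over finite structures,'' \emph{J.\ Log.\ Lang.\ Inf.}, vol.~6, 1997.

\bibitem{Rossman08} B.~Rossman, ``Homomorphism preservation theorems,'' \emph{J.\ ACM}, vol.~55, no.~3, 2008.

\bibitem{Otto12} M.~Otto, ``Highly acyclic groups, hypergraph covers, and the guarded fragment,'' \emph{J.\ ACM}, vol.~59, no.~1, 2012.

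\bibitem{BCY26} J.~van Benthem, B.~ten Cate, and X.~Yang, ``When do modal definability and preservation theorems transfer to the finite?'' arXiv:2603.12171, 2026.

\bibitem{ANB98} H.~Andr\'eka, I.~N\'emeti, and J.~van Benthem, ``Modal languages and bounded fragments of predicate logic,'' \emph{J.\ Philos.\ Log.}, vol.~27, 1998.

\bibitem{vB83} J.~van Benthem, \emph{Modal Logic and Classical Logic}. Bibliopolis, 1983.

\bibitem{Graedel99} E.~Gr\"adel, ``On the restraining power of guards,'' \emph{J.\ Symb.\ Log.}, vol.~64, 1999.

\end{thebibliography}

\end{document}
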